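\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Zp}{\mathbb{Z}_p}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{Fixed points and Euler characteristics of $p$-torsion Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov and Wadsley proved that a finitely generated module $M$ over the mod $p$ Iwasawa algebra of a compact $p$-adic analytic group has trivial Euler characteristic when every $p$-regular element has a centralizer of dimension greater than that of $M$. We give a short proof. A free resolution of $\gr M$ becomes exact when it is evaluated at a point outside the characteristic variety, and the hypothesis lets us choose this point to be fixed by any given $p$-regular element. The argument gives a sharper vanishing criterion. The same resolution also yields their character formula and their results on the ranks of maps between Grothendieck groups.
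\end{abstract}

\maketitle

\section{Introduction}

\subsection{Iwasawa modules}
Fix a finite field $k$ of characteristic $p$ and order $q$, and a compact $p$-adic analytic group $G$ of dimension $d$. The completed group algebra $kG=\varprojlim k[G/U]$, with $U$ running over the open normal subgroups, is Noetherian. A finitely generated $kG$-module $M$ has a \emph{canonical dimension}
\[d(M)=d-\min\{j:\Ext^j_{kG}(M,kG)\neq0\}\]
and an \emph{Euler characteristic} $\chi(G,M)$. When $M$ has finite projective dimension, as it always does if $G$ has no elements of order $p$, the latter is
\[\chi(G,M)=\prod_{j\geq0}|\Tor^{kG}_j(M,k)|^{(-1)^j}.\]
Its extension to arbitrary $M$ is recalled in (\ref{Euler}). We write $G_\reg$ for the set of \emph{$p$-regular} elements of $G$, those of finite order prime to $p$.

\subsection{The theorem of Ardakov and Wadsley}
For groups with no elements of order $p$, Serre \cite{SerreEP} showed that all finite modules have trivial Euler characteristic if and only if all $p$-regular elements have infinite centralizers. Ardakov and Wadsley settled the corresponding question for torsion modules in \cite{AW1}. They then proved the following result for modules of any dimension \cite[Theorem A]{AW2}.

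\begin{MainThm}\label{A}
If $M$ is a finitely generated $kG$-module and $\dim C_G(g)>d(M)$ for every $g\in G_\reg$, then $\chi(G,M)=1$.
\end{MainThm}

The proof in \cite{AW2}, which is the only earlier one known to us, compares a zero and a pole of two rational functions. It introduces graded Brauer characters, and proves by induction that they are rational with poles of controlled order. It then relates them to $\Tor$ over a graded skew group ring by means of a Koszul complex, and returns to $kG$ through a spectral sequence.

Our proof uses none of these steps. It consists of one resolution, built with the theorems of Maschke and Hilbert, and one evaluation of that resolution at a point. It is complete at (\ref{PfA}), and places no restriction on $G$, on $k$ or on the projective dimension of $M$.

\subsection{Fixed points}
Let $N$ be an open normal uniform subgroup of $G$. The Euler characteristic of $M$ is determined by the alternating sum $\rho_M$ of the Brauer characters of the homology groups $H_j(N,M)$. The module $M$ also has a \emph{characteristic variety} $\Ch(M)$, of dimension $d(M)$, inside a vector space $V^*$ on which $G$ acts linearly. These objects are defined in \S\ref{Gen}. What we really prove is this.

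\begin{MainThm}\label{B}
Let $M$ be a finitely generated $kG$-module. If $g\in G_\reg$ fixes a point of $V^*$ outside $\Ch(M)$, then $\rho_M(g)=0$.
\end{MainThm}

The proof is in (\ref{PfB}). Theorem \ref{A} follows because the fixed space of $g$ has dimension $\dim C_G(g)$. Theorem \ref{B} is not stated in \cite{AW2}, and \S\ref{Example} shows that it applies to modules which the dimension count misses.

\subsection{Grothendieck groups}
The other principal results of \cite{AW2} come from the same resolution. Let $\mathcal{F}_i$ be the category of finitely generated $kG$-modules with $d(M)\leq i$, and let $\alpha_i:K_0(\mathcal{F}_i)\to K_0(\mathcal{F}_d)$ be induced by inclusion. The \emph{$k$-class} of a $p$-regular element $g$ is the set of all conjugates of $g,g^q,g^{q^2},\ldots$; these are the $G\times\mathcal{G}_k$-orbits of \cite{AW2}. The set $S_i=\{g\in G_\reg:\dim C_G(g)\leq i\}$ is a union of $k$-classes. The next statement combines Theorems B and C of \cite{AW2}.

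\begin{MainThm}\label{C}
The rank of $\alpha_i$ is at most the number of $k$-classes in $S_i$. Equality holds if $i\in\{0,d-1,d\}$, and for all $i$ if $G$ is virtually abelian.
\end{MainThm}

We prove this in \S\ref{Kth}. The character formula \cite[Theorem 4.5]{AW2} is recovered in (\ref{Formula}). Neither is needed for Theorem \ref{A}.

\subsection{Origins of the method}
The function $\rho_M$, the passage to $\gr M$ and the observations in Lemma \ref{Reg} come from \cite{AW2}, although we prove what we need. Lifting a graded resolution to a filtered one is classical \cite[\S7.6]{MCR}. Etingof uses an equivariant lift of this kind to compute classes in $K_0$ of a symplectic reflection algebra \cite[\S3]{Et}.

Comparing the fibres of an equivariant complex at two fixed points is an elementary instance of localization in equivariant $K$-theory \cite{Segal,Quart}. The closest use of it that we know is by Broer, Reiner, Smith and Webb \cite[\S1.3]{BRSW}. In modular invariant theory, they equate an alternating sum of $\Tor$ groups at the origin with the class of the fibre at another fixed point. Our contribution is to see that this comparison can replace the machinery of \cite[\S\S5--7]{AW2}.

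\section{Generalities}\label{Gen}

Modules are right modules and unadorned tensor products are over $k$. We fix an open normal uniform subgroup $N$ of $G$ \cite[Corollary 8.34]{DDMS} and put $\Gb=G/N$. Let $A=kN$, with augmentation ideal $\m$. The group $G$ acts on $A$ by $a^g=g^{-1}ag$.

\subsection{The characteristic variety}\label{Char}
The ring $A$ is Noetherian, and its compact topology is the $\m$-adic one. Its associated graded ring is a polynomial ring in $d$ variables:
\[R:=\gr A=\Sym(V),\qquad V:=\m/\m^2\cong k\otimes_{\mathbb{F}_p}N/N^p;\]
see \cite[Theorem 7.24 and Corollary 7.25]{DDMS}. The last isomorphism is induced by $n\mapsto n-1$ and is $G$-equivariant. Let $\kb$ be an algebraic closure of $k$. We identify $V^*:=\Hom_k(V,\kb)$ with the set of $k$-algebra maps $R\to\kb$.

A finitely generated $kG$-module $M$ is finitely generated over $A$. It is therefore the quotient of some $A^r$ by a finitely generated, hence closed, submodule, and so $\bigcap_nM\m^n=0$. The $R$-module $\gr M=\bigoplus_nM\m^n/M\m^{n+1}$ is finitely generated, and we let $\Ch(M)\subseteq V^*$ be the zero set of $\Ann_R(\gr M)$. The standard description of the canonical dimension \cite[\S5.4]{AB} is
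\[d(M)=\dim\Ch(M).\]

\subsection{$p$-regular elements}\label{Reg}
\begin{lem}
\begin{enumerate}[(i)]
\item Every $p$-regular element of $\Gb$ lifts to $G_\reg$.
\item The fixed spaces of $g\in G_\reg$ in $V$ and in $V^*$ have dimension $\dim C_G(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take any lift $y$. The closure of $\langle y\rangle$ is the product of a pro-$p$ group and a finite group of order prime to $p$. The first factor has trivial image in $\Gb$, so the component of $y$ in the second factor is a lift.

(ii) With its additive structure, $N$ is a free $\Zp$-module on which $g$ acts linearly. Its reduction modulo $p$ is $N/N^p$, and its linear coordinates form an analytic chart \cite[\S4.3, \S9.4]{DDMS}. The fixed submodule is $C_N(g)$, which is open in $C_G(g)$ and so has rank $\dim C_G(g)$. Averaging over $\langle g\rangle$ shows that this submodule is a direct summand whose reduction is the fixed space in $N/N^p$. Extending scalars and dualizing do not change the dimension of the fixed space.
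\end{proof}

\subsection{Euler characteristics}\label{Euler}
Let $F$ be an algebraic closure of $\mathbb{Q}_p$, and write $\widetilde\lambda\in F$ for the Teichm\"uller lift of $\lambda\in\kb^\times$. If a $p$-regular element $g$ acts on a finite dimensional space $E$ over $k$ or $\kb$, the \emph{Brauer character} $\varphi_E(g)$ is the sum of the lifts of its eigenvalues. This is additive on exact sequences. Hence its alternating sum over a bounded complex equals its alternating sum over the homology.

The $k\Gb$-modules $H_j(N,M)=\Tor_j^{kG}(M,k\Gb)$ are the left derived functors of $M\mapsto M/M\m$. They are finite dimensional and vanish for $j>d$; this can be read off from Proposition \ref{Res} with $g=1$. Put
\[\rho_M=\sum_j(-1)^j\varphi_{H_j(N,M)}.\]
This is a function on $\Gb_\reg$, which we also evaluate on $G_\reg$.

Brauer's formula \cite[\S18.1]{SerreLR} says that a finitely generated projective $k\Gb$-module $Q$ satisfies
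\[\dim_k(Q\otimes_{k\Gb}k)=\dim_k\Hom_{k\Gb}(Q,k)=\frac1{|\Gb|}\sum_{x\in\Gb_\reg}\varphi_Q(x).\]
Suppose $P_\ast$ is a finite resolution of $M$ by finitely generated projective $kG$-modules. Applying the formula to each $P_j/P_j\m$ and taking the alternating sum gives
\begin{equation}\label{chi}
\log_q\chi(G,M)=\frac1{|\Gb|}\sum_{x\in\Gb_\reg}\rho_M(x).
\end{equation}
For general $M$, the definition in \cite[\S8.4]{AW2} is as follows. There is a unique linear form on the rational Grothendieck group of finitely generated $k\Gb$-modules that sends each projective $Q$ to $\dim_k\Hom_{k\Gb}(Q,k)$, and $\log_q\chi(G,M)$ is its value at $\sum_j(-1)^j[H_j(N,M)]$. Brauer's formula identifies this form, so \eqref{chi} holds for every finitely generated $M$.

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{Proofs}

Fix a finitely generated $kG$-module $M$ and an element $g\in G_\reg$. Put $\Gamma=\langle g\rangle$ and $H=N\Gamma=N\rtimes\Gamma$. By Maschke's theorem $k\Gamma$ is semisimple. So for any $k\Gamma$-module $W$, the $kH$-module $W\otimes_{k\Gamma}kH$ is projective. We write it as $W\otimes A$, with $g$ acting diagonally.

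\subsection{An equivariant resolution}\label{Res}
\begin{prop}
There are finite dimensional graded $k\Gamma$-modules $W_0,\ldots,W_d$, an exact sequence of $kH$-modules
\begin{equation}\label{resA}
0\to W_d\otimes A\to\cdots\to W_0\otimes A\to M\to0,
\end{equation}
and an exact sequence of graded $R$-modules, whose maps commute with $g$,
\begin{equation}\label{resR}
0\to W_d\otimes R\to\cdots\to W_0\otimes R\to\gr M\to0.
\end{equation}
\end{prop}

\begin{proof}
Call a $kH$-module $L$ with a chain of submodules $L=L^0\supseteq L^1\supseteq\cdots$ \emph{good} if $L^n\m\subseteq L^{n+1}$, $\bigcap_nL^n=0$ and $\gr L$ is finitely generated over $R$. By (\ref{Char}), $M$ is good for the $\m$-adic filtration.

Let $L$ be good. Choose a graded $\Gamma$-stable complement $W=\bigoplus_iW^{(i)}$ to $(\gr L)V$ in $\gr L$; it is finite dimensional. Lift each $W^{(i)}\subseteq L^i/L^{i+1}$ to $L^i$ by a $\Gamma$-linear map. These lifts define a $kH$-linear map $\pi:P=W\otimes A\to L$. Filter $P$ by
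\[P^n=\bigoplus_iW^{(i)}\otimes\m^{n-i},\qquad\text{where }\m^r=A\text{ for }r\leq0.\]
Then $\pi(P^n)\subseteq L^n$. By the graded Nakayama lemma, $\gr\pi:W\otimes R\to\gr L$ is a minimal free cover.

In particular $L^n=\pi(P^n)+L^{n+1}$ for all $n$. Given $l\in L^n$, we can thus choose $x_i\in P^i$, for $i\geq n$, with $l-\pi(x_n+\cdots+x_i)\in L^{i+1}$. Since $P$ is complete, $x=\sum_ix_i$ exists in $P^n$, and $l-\pi(x)\in\bigcap_iL^i=0$. Hence $\pi(P^n)=L^n$ for all $n$. If we filter $K=\ker\pi$ by $K\cap P^n$, it follows that both
\[0\to K\to W\otimes A\to L\to0\quad\text{and}\quad0\to\gr K\to W\otimes R\to\gr L\to0\]
are exact. As $R$ is Noetherian, $K$ is good.

Start with $L=M$, repeat with $K$ in place of $L$, and splice. The graded sequences form a minimal free resolution of $\gr M$, which has length at most $d$ by Hilbert's syzygy theorem. So the $(d+1)$-st kernel $K$ has $\gr K=0$, and being good it is zero.
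\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{PfB}
Projective $kG$-modules are projective over $kH$, so the $k\Gamma$-modules $H_j(N,M)$ can be computed from \eqref{resA}. They are therefore the homology of a complex of $k\Gamma$-modules with terms $W_j$, and
\begin{equation}\label{rho}
\rho_M(g)=\sum_j(-1)^j\varphi_{W_j}(g).
\end{equation}

Now let $\xi:R\to\kb$ be a point outside $\Ch(M)$ that is fixed by $g$. Tensoring the free resolution in \eqref{resR} with $\kb$ along $\xi$ gives a complex
\[0\to W_d\otimes\kb\to\cdots\to W_0\otimes\kb\to0.\]
Its differentials commute with $g$, because those of \eqref{resR} do and $\xi(r^g)=\xi(r)$ for all $r\in R$. Its homology is $\Tor^R_\ast(\gr M,\kb)$. Some $f\in\Ann_R(\gr M)$ has $\xi(f)\neq0$, and $f$ acts on this homology both as zero and as the scalar $\xi(f)$. So the complex is exact, and the right hand side of \eqref{rho} is zero. \qed

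\subsection{Proof of Theorem \ref{A}}\label{PfA}
\begin{cor}
If $\dim C_G(g)>d(M)$ then $\rho_M(g)=0$.
\end{cor}

\begin{proof}
By Lemma \ref{Reg}(ii), the fixed space of $g$ in $V^*$ has larger dimension than $\Ch(M)$, so it is not contained in $\Ch(M)$. Apply Theorem \ref{B}.
\end{proof}

Under the hypothesis of Theorem \ref{A}, the Corollary and Lemma \ref{Reg}(i) show that every term of the sum \eqref{chi} is zero. Hence $\chi(G,M)=1$. \qed

\section{$K$-theory}\label{Kth}

\subsection{The character formula}\label{Formula}
Keep the notation of \S\ref{Proofs}. For a graded $k\Gamma$-module $X=\bigoplus_{n\geq0}X^{(n)}$ with finite dimensional components, put $\zeta_X(t)=\sum_n\varphi_{X^{(n)}}(g)t^n$. Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $g$ on $V$. The operator $\Ad(g^{-1}):n\mapsto g^{-1}ng$ on the lattice $N$ has order prime to $p$ and lifts the action of $g$ on $N/N^p$. Therefore
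\[\Psi(t):=\det(1-\Ad(g^{-1})t)=\prod_{s=1}^d(1-\widetilde\lambda_st).\]

\begin{prop}[{\cite[Theorem 4.5]{AW2}}]
The series $\zeta_{\gr M}(t)\Psi(t)$ is a polynomial, and its value at $t=1$ is $\rho_M(g)$.
\end{prop}

\begin{proof}
Summing over the monomials in an eigenbasis of $V\otimes\kb$ gives $\zeta_R=1/\Psi$. So $\zeta_{\gr M}\Psi=\sum_j(-1)^j\zeta_{W_j}$ by \eqref{resR}. Now use \eqref{rho}.
\end{proof}

\subsection{The upper bound}\label{Upper}
Let $\mathcal{C}$ be the algebra of $F$-valued functions on $\Gb_\reg$ that are constant on $k$-classes, and let $\mathcal{G}_0(k\Gb)$ be the Grothendieck group of finitely generated $k\Gb$-modules. The Berman--Witt theorem for finite groups says that Brauer characters give an isomorphism $F\otimes_{\mathbb{Z}}\mathcal{G}_0(k\Gb)\cong\mathcal{C}$ \cite[\S17, Theorem 21.25]{CR}.

By the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ}, any two complements to $N$ in $N\langle g\rangle$ are conjugate under $N$. Hence elements of $G_\reg$ with the same image in $\Gb$ are conjugate. With Lemma \ref{Reg}(i), this identifies the $k$-classes of $G_\reg$ with those of $\Gb_\reg$.

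The long exact homology sequence shows that $M\mapsto\rho_M$ defines a linear map $\rho:F\otimes_{\mathbb{Z}}K_0(\mathcal{F}_d)\to\mathcal{C}$. In \cite{AW2} the next lemma is deduced from a theorem on Cartan maps \cite{AW3}. We use Artin's induction argument.

\begin{lem}
The map $\rho$ is injective.
\end{lem}

\begin{proof}
Let $\Gamma$ run over cyclic subgroups of $G$ of order prime to $p$ whose images represent the conjugacy classes of such subgroups of $\Gb$. Write $H=N\Gamma$. The Brauer character of the permutation module $k[H\backslash G]$ at $x\in\Gb_\reg$ depends only on the conjugacy class of $\langle x\rangle$. It is nonzero exactly when $\langle x\rangle$ is conjugate to a subgroup of $H/N$. These characters thus form a triangular system, and we can solve
\[[k]=\sum_\Gamma c_\Gamma\,[k[H\backslash G]]\quad\text{in }F\otimes_{\mathbb{Z}}\mathcal{G}_0(k\Gb).\]
Tensor with $M$, using $M\otimes k[H\backslash G]\cong M\otimes_{kH}kG$. By \eqref{resA}, and because $\sum_j(-1)^j[W_j]=\sum_j(-1)^j[H_j(N,M)]$ over $k\Gamma$, we obtain
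\[[M]=\sum_\Gamma c_\Gamma\,[M\otimes_{kH}kG]=\sum_\Gamma c_\Gamma\sum_j(-1)^j[H_j(N,M)\otimes_{k\Gamma}kG].\]
The right hand side depends linearly on $\sum_j(-1)^j[H_j(N,M)]\in\mathcal{G}_0(k\Gb)$, and hence on $\rho_M$. So $\rho$ has a left inverse.
\end{proof}

Thus $\rk\alpha_i$ is the dimension of the span $I_i\subseteq\mathcal{C}$ of the functions $\rho_M$ with $M\in\mathcal{F}_i$. By Corollary \ref{PfA} these functions vanish outside $S_i$. This proves the inequality in Theorem \ref{C}.

\subsection{The cases of equality}
As in \cite[\S9.2, \S11]{AW2}, we twist and induce. If $E$ is a finite dimensional $k\Gb$-module, then $M\otimes E$ is a sum of copies of $M$ as an $A$-module, and $H_j(N,M\otimes E)\cong H_j(N,M)\otimes E$. So $I_i$ is an ideal of $\mathcal{C}$. To prove equality it is therefore enough to find, for each $g\in S_i$, a function in $I_i$ that is nonzero at $g$.

\begin{lem}
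Let $g\in G_\reg$, $\Gamma=\langle g\rangle$ and $H=N\Gamma$. If some finitely generated $kH$-module $L$ has $d(L)\leq i$ and $\rho_L(g)\neq0$, then some function in $I_i$ is nonzero at $g$.
\end{lem}

\begin{proof}
The ideal property for $H$ shows that the indicator function $\delta$ of $\{g,g^q,\ldots\}\subseteq\Gamma$ is a linear combination of functions $\rho_{L'}$ with $d(L')\leq i$. Over $A$, the module $L'\otimes_{kH}kG$ is a finite sum of conjugates of $L'$, so it lies in $\mathcal{F}_i$. Its $N$-homology is induced from that of $L'$. Hence $I_i$ contains the class function induced from $\delta$, whose value at $g$ is a positive rational number.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{C}]
Given $g\in S_i$, we exhibit a module $L$ as in the Lemma.

If $i=d$, take $L=A$, with $g$ acting by conjugation. Then $\rho_L(g)=1$.

If $i=0$, take $L=k$. No $\lambda_s$ equals $1$ by Lemma \ref{Reg}(ii), so $\rho_L(g)=\Psi(1)\neq0$ by Proposition \ref{Formula}.

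If $i=d-1$, then $g$ has an eigenvalue $\lambda\neq1$ on $V$. Let $k'=k(\lambda)$ have degree $r$ over $k$, and put $A'=k'\otimes A$. Lift an eigenvector in $k'\otimes V$ to an element $a\in k'\otimes\m$ with $a^g=\lambda a$, and take $L=A'/aA'$. Then $d(L)\leq d-1$, since $\gr L$ is a quotient of $k'\otimes R$ killed by a nonzero linear form. As $A'$ is a domain, there is a resolution
\[0\to k'_\lambda\otimes A\to k'_1\otimes A\to L\to0,\]
where the subscript gives the action of $g$ on $k'$. Thus $\rho_L(g)=r-\sum_{n=0}^{r-1}\widetilde\lambda^{\,q^n}$. This is nonzero, because $r$ roots of unity different from $1$ cannot sum to $r$ in characteristic zero.

If $G$ is virtually abelian, choose $N$ abelian. Write $V=V^g\oplus U$, where $V^g$ is the fixed space and $U$ is $g$-stable, and lift $V$ to $\m$ by a $\Gamma$-linear map. Then $A$ is the power series ring on a basis of this lift, and $L=A/UA$ has $\gr L=\Sym(V^g)$. So $d(L)=\dim C_G(g)\leq i$, and Proposition \ref{Formula} gives $\rho_L(g)=\prod_{\lambda_s\neq1}(1-\widetilde\lambda_s)\neq0$.
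\end{proof}

\section{An example}\label{Example}

\subsection{Central torsion}
Suppose that $z\in N\setminus\{1\}$ is central in $G$, and that a power of $z-1$ kills $M$. Write $z=y^{p^s}$ with $y\in N\setminus N^p$. The lattice $N$ is torsion-free, so $y$ is also central. The image $v$ of $y-1$ in $V$ is thus nonzero and $G$-invariant. Since $z-1=(y-1)^{p^s}$, a power of $v$ kills $\gr M$, so $v$ vanishes on $\Ch(M)$.

For any $g\in G_\reg$, averaging over $\langle g\rangle$ produces a fixed point $\xi\in V^*$ with $\xi(v)=1$. Theorem \ref{B} now gives $\rho_M=0$ and $\chi(G,M)=1$, whatever the dimension of $M$. This recovers \cite[Proposition 12.2]{AW2}, which is proved there by a second spectral sequence.

For instance, let $G$ be the group of \cite[\S12.3]{AW2}, a Heisenberg group of dimension $2r+1$ extended by an involution $g$ with $\dim C_G(g)=1$. The module $kG/(z-1)kG$ has dimension $2r$, so Theorem \ref{B} applies to it although the hypothesis of Theorem \ref{A} fails.

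\end{document}
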